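\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\wdeg}{\operatorname{wdeg}}

\title{Bounded generation of $SL_2$ and angles on the Bruhat-Tits tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a domain, finitely generated over $\ZZ$ or over a field, which is not a field. We show that the elementary subgroup of $SL_2(R)$ can be boundedly generated by elementary matrices only if the fraction field of $R$ is algebraic over a global field. In all other cases it carries infinitely many independent quasimorphisms, however many units $R$ has. In particular, $SL_2(k[t,t^{-1}])$ is boundedly generated by elementary matrices if and only if the field $k$ is algebraic over a finite field.

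\vspace{.1in}
{\bf Math. Subj. Class. Num.}: 20H25, 20E08, 19B10.
\end{abstract}

\section{Introduction}

By the Euclidean algorithm, every element of $SL_2(\ZZ)$ is a product of the elementary matrices
\[
U(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
L(b)=\begin{pmatrix}1&0\\b&1\end{pmatrix},
\]
and there is no bound on the number of factors needed. A unit of infinite order changes this. Over a ring of $S$-integers of a number field with infinitely many units the number of factors is bounded, by a theorem of Carter, Keller and Paige \cite{mor}, and nine suffice \cite{mrs}. See \cite[Theorem~8.1]{oor} for arbitrary finitely generated subrings of $\overline\Q$. Over $\F_q[t,t^{-1}]$ five factors suffice, for every $q$, by a theorem of Queen \cite{qu} (see also \cite{kpv}).

One may ask whether units have the same effect in rings such as $\overline\Q[t,t^{-1}]$ and $\F_q[s^{\pm1},t^{\pm1}]$, if necessary after inverting finitely many more elements. We prove that they never do. For an ideal $I$ of a ring $R$, let $E_2(I)$ be the group generated by $U(b)$ and $L(b)$ for $b\in I$.

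\begin{thm}\label{main}
Let $R$ be an integral domain, finitely generated as an algebra over $\ZZ$ or over a field. Assume that $R$ is not a field and that its fraction field is not an algebraic extension of a global field. Let $I\neq0$ be an ideal of $R$ and let $\Gamma$ be a group with $E_2(I)\subset\Gamma\subset SL_2(R)$.
\begin{itemize}
\item[(a)] For every $n\ge1$ there is a product of $n$ matrices $U(b)$, $L(b)$ with $b\in I$ which is not a product of $n/2$ or fewer elementary matrices over $R$.
\item[(b)] There are infinitely many homogeneous quasimorphisms $\Gamma\to\R$ which vanish on all unipotent elements and are linearly independent modulo homomorphisms.
\item[(c)] $\Gamma$ is not a product of finitely many virtually solvable subgroups.
\end{itemize}
\end{thm}

It follows from (b) that the bounded cohomology group $H^2_b(\Gamma,\R)$ is infinite dimensional and that $\Gamma$ has infinite commutator width \cite[Chapter~2]{ca}.

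We know of three earlier obstructions to bounded elementary generation. Cohn's normal form \cite{co} applies to rings with a degree function, such as polynomial rings, where the units have degree zero. A curve of real points gives a winding number, as in the theory of Sturm sequences \cite{bl}. Finally, van der Kallen \cite{vdk} used $K_2(k)$ to show that $SL_n(k[t])$ is not boundedly generated by elementary matrices if $k$ has infinite transcendence degree, and Dennis and Vaserstein \cite{dv} extended this to commutators. None of these applies to the two rings mentioned before the theorem. The corresponding question for $n\ge3$ in finite transcendence degree, for instance for $SL_3(\Q[t])$ and $SL_3(\ZZ[t])$, is not settled here: our argument uses a tree and is limited to $n=2$.

The tree in question belongs to a valuation for which the residue ring of $R$ is not a field. Such valuations were used by Bachmuth and Mochizuki \cite{bm}, Abramenko \cite{ab}, and Ionin and Semidetnov \cite{is} to find matrices which are not elementary products at all. We use the residue ring to define an invariant angle between two directions in the tree, and we count angles along geodesics. The idea of counting patterns goes back to Rhemtulla \cite{rh} and Brooks \cite{br}. It was developed for actions on trees in \cite{fu} and \cite{ips}.

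In sections 2 and 3 we fix notation and describe the Bruhat-Tits tree attached to the Gauss norm of a Tate algebra. In section 4 we define the angles and compute them for alternating products of elementary matrices. Section 5 contains the construction of the quasimorphisms. In section 6 we map $R$ to a Tate algebra, prove Theorem~\ref{main}, and give applications to Laurent polynomials, to verbal width and to non-archimedean analytic functions.

\section{Notation}

The following notation is used throughout.
\begin{itemize}
\item[{-}] $K$ - an algebraically closed field, complete for a non-trivial non-archimedean absolute value $|\cdot|$.
\item[{-}] $\tilde K$ - the residue field of $K$.
\item[{-}] $B=K\langle z\rangle$ - the Tate algebra of series $\sum c_iz^i$ with $c_i\to0$.
\item[{-}] $F$ - the fraction field of $B$.
\item[{-}] $\|\cdot\|$ - the Gauss norm $\|\sum c_iz^i\|=\max|c_i|$, extended multiplicatively to $F$. One has $\|F^*\|=|K^*|$.
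\item[{-}] $\OO$, $\m$ - the valuation ring of $F$ and its maximal ideal. The residue field is $\tilde K(z)$.
\item[{-}] $B^\circ=B\cap\OO$. Its image in $\tilde K(z)$ is $\tilde K[z]$.
\item[{-}] $\wdeg b$ - the Weierstrass degree of $0\ne b\in B$, that is, the degree of the reduction of $b/c$, where $c\in K$ and $|c|=\|b\|$.
\item[{-}] $G=SL_2(B)$.
\item[{-}] $e_1,e_2$ - the standard basis of $F^2$, and also of $\tilde K(z)^2$.
\end{itemize}

The function $\wdeg$ is additive and counts the zeros in the closed unit disc. By Weierstrass division, $B$ is Euclidean with respect to $\wdeg$ \cite[Section~2.2]{bo}. Hence $G$ is generated by elementary matrices and acts transitively on the lines of $F^2$.

\section{Preliminaries on the Bruhat-Tits tree}

We refer to \cite{ms} and \cite[Chapters~2--4]{ch} for the facts recalled in the first paragraph.

\subsection{Points, segments and directions}

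Let $\T$ be the set of homothety classes $[N]$ of free $\OO$-submodules $N\subset F^2$ of rank two. It is a $\Lambda$-tree for the divisible subgroup $\Lambda=\log|K^*|$ of $\R$, and $GL_2(F)$ acts on it by isometries.

Given $x=[N]$ and $y\ne x$, there are a basis $\xi,\eta$ of $N$ and $c\in K^*$ with $|c|<1$ such that $y=[\OO\xi\oplus c\OO\eta]$. The segment joining them is
\begin{equation}\label{segment}
[x,y]=\{[\OO\xi\oplus c'\OO\eta]~:~|c|\le|c'|\le1\}.
\end{equation}
The {\em direction} of $y$ at $x$ is the line spanned by $\xi$ in $N/\m N$. Two points $y,y'\neq x$ have different directions at $x$ if and only if $x\in[y,y']$. We need three further properties.
\begin{itemize}
\item[(T1)] Any three points have a median, which lies on the three segments joining them.
\item[(T2)] Let $y_0,\dots,y_n$ be points with $y_i\neq y_{i+1}$. If $y_{i-1}$ and $y_{i+1}$ have different directions at $y_i$ for $0<i<n$, then $[y_0,y_n]$ is the concatenation of the $[y_i,y_{i+1}]$.
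\item[(T3)] An isometry either fixes a point or translates along a unique axis. In the second case, every isometry commuting with it acts on this axis by a translation.
\end{itemize}

\subsection{Flat segments}

For $c\in K^*$ put $x_c=[c\OO e_1\oplus\OO e_2]$, and let $o=x_1$. These points form the standard apartment $\A$. At $o$, the direction of $x_c$ is the line of $e_1$ if $|c|>1$ and the line of $e_2$ if $|c|<1$. The matrix $U(b)$ fixes $x_c$ if $\|b\|\le|c|$, and $L(b)$ fixes $x_c$ if $\|b\|\le|c|^{-1}$.

We call a segment {\em flat} if it is contained in $g\A$ for some $g\in GL_2(B)$.

\begin{lem}\label{flat}
Every segment of $\T$ is a finite union of flat segments. In particular, $GL_2(B)$ acts transitively on $\T$. The stabilizer of $o$ in $GL_2(B)$ is $K^*\cdot GL_2(B^\circ)$.
\end{lem}

\begin{proof}
Write $x\sim y$ if $[x,y]$ is a finite union of flat segments. This property passes to subsegments, so by (T1) it is an equivalence relation. It is invariant under $GL_2(B)$, and all points of $\A$ are equivalent. Each elementary matrix fixes a point of $\A$, hence preserves the class of $o$. Therefore this class contains $g\A$ for every $g\in G$.

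Let $y=[\OO\xi\oplus c\OO\eta]$, where $\xi,\eta$ is a basis of $\OO^2$ and $|c|<1$. Choose $g\in G$ with $g^{-1}\xi=\lambda e_1$, and write $g^{-1}\eta=\alpha e_1+\beta e_2$. If $|c'|\le|c|$ and $\|c'\alpha\|\le\|\lambda\|$, then
\[
g^{-1}(\OO\xi\oplus c'\OO\eta)=\lambda\OO e_1\oplus c'\beta\OO e_2 .
\]
So $y'=[\OO\xi\oplus c'\OO\eta]$ lies in $g\A$ and $y'\sim o$. Since $y\in[o,y']$ by \eqref{segment}, we get $y\sim o$. This proves the first assertion. Transitivity follows, because $x_c=\operatorname{diag}(c,1)\,o$.

If $g\in GL_2(B)$ fixes $o$, then $g\OO^2=c\OO^2$ for some $c\in K^*$. The matrix $c^{-1}g$ and its inverse have entries in $B\cap\OO=B^\circ$. The converse is clear.
\end{proof}

\section{Angles and elementary matrices}

\subsection{The angle between two directions}

Let $\ell\ne\ell'$ be lines in $\tilde K(z)^2$. Choose generators $\xi$, $\xi'$ of the $\tilde K[z]$-modules $\ell\cap\tilde K[z]^2$ and $\ell'\cap\tilde K[z]^2$, and put
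\[
\delta(\ell,\ell')=\deg\det(\xi,\xi')\in\ZZ_{\ge0}.
\]
This number is symmetric in $\ell,\ell'$ and invariant under $GL_2(\tilde K[z])$.

\begin{defn}
Let $x$ be an interior point of a segment $[y,y']$, and write $x=go$ with $g\in GL_2(B)$. The angle of $[y,y']$ at $x$ is $\delta(\ell,\ell')$, where $\ell,\ell'$ are the directions of $g^{-1}y$ and $g^{-1}y'$ at $o$. The point $x$ is a corner of the segment if this angle is positive.
\end{defn}

By Lemma~\ref{flat}, the stabilizer of $o$ in $GL_2(B)$ acts on the directions at $o$ through $GL_2(\tilde K[z])$. So the angle does not depend on the choice of $g$, and it is invariant under $GL_2(B)$. It depends only on the two directions at $x$.

A segment of $\A$ has no corners, since $\operatorname{diag}(c,1)$ preserves $\A$ and $\det(e_1,e_2)=1$. Hence flat segments have no corners, and by Lemma~\ref{flat} every segment has only finitely many. We write
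\[
\sigma(x,y)=(a_1,\dots,a_r)
\]
for the sequence of angles at the corners of $[x,y]$, read from $x$ to $y$. For $g\in G$ let $\nu(g)$ be the number of corners of $[o,go]$.

\subsection{Products of elementary matrices}

\begin{lem}\label{one}
Let $b\in B$. If $\|b\|\le1$, then $U(b)$ and $L(b)$ fix $o$. If $\|b\|>1$, each of the segments $[o,U(b)o]$ and $[o,L(b)o]$ consists of two flat segments meeting at the angle $\wdeg b$. The first leaves $o$ in the direction of $e_1$, and the second in the direction of $e_2$.
\end{lem}

\begin{proof}
The first assertion is clear. Suppose that $\|b\|=|c|>1$, and let $\tilde b\neq0$ be the reduction of $b/c$. The matrix $U(b)$ fixes $x_c$, and in the basis $ce_1,e_2$ it is given by $U(b/c)$. In this basis the direction of $o$ at $x_c$ is spanned by $(0,1)$. So the direction of $U(b)o$ is spanned by $(\tilde b,1)$. These directions differ, hence
\[
[o,U(b)o]=[o,x_c]\cup U(b)[x_c,o].
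\]
Both vectors are primitive, so the angle at $x_c$ is $\deg\tilde b=\wdeg b$. For $L(b)$, conjugate by the matrix which interchanges $e_1$ and $e_2$.
\end{proof}

\begin{prop}\label{upper}
If $g\in G$ is a product of $N\geq1$ elementary matrices over $B$, then $\nu(g)\le 2N-1$.
\end{prop}

\begin{proof}
Let $g,h\in G$ and let $y$ be the median of $o$, $go$ and $gho$. A corner of $[o,gho]$ other than $y$ is a corner of $[o,go]$ or of $[go,gho]=g[o,ho]$. Thus
\[
\nu(gh)\le\nu(g)+\nu(h)+1.
\]
By Lemma~\ref{one}, $\nu\le1$ on elementary matrices. The result follows by induction.
\end{proof}

\begin{prop}\label{word}
Let $b_1,\dots,b_n\in B$ satisfy $\|b_i\|>1$ and $\wdeg b_i>0$. Let
\[
g=U(b_1)L(b_2)U(b_3)\cdots
\]
be the alternating product with $n$ factors. Then
\[
\sigma(o,go)=(\wdeg b_1,\dots,\wdeg b_n).
\]
In particular, $g$ is not a product of $n/2$ or fewer elementary matrices over $B$.
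\end{prop}

\begin{proof}
Let $E_i$ be the $i$-th factor, and put $g_i=E_1\cdots E_i$ and $y_i=g_io$, with $y_0=o$. For $0<i<n$, the matrix $g_i^{-1}$ carries $y_{i-1},y_i,y_{i+1}$ to $E_i^{-1}o$, $o$, $E_{i+1}o$. One of $E_i^{-1}$ and $E_{i+1}$ is upper triangular and the other is lower triangular. By Lemma~\ref{one}, the two directions at $o$ are the coordinate lines. They are distinct and make the angle $0$.

By (T2), $[o,go]$ is the concatenation of the segments $g_{i-1}[o,E_io]$, and none of the $y_i$ is a corner. By Lemma~\ref{one}, the $i$-th segment has exactly one corner, with angle $\wdeg b_i$. The last assertion follows from $\nu(g)=n$ and Proposition~\ref{upper}.
\end{proof}

\section{Quasimorphisms}

A function $\psi$ from a group to $\R$ is a {\em quasimorphism} if $\psi(gh)-\psi(g)-\psi(h)$ is bounded. It is {\em homogeneous} if moreover $\psi(g^n)=n\psi(g)$ for all $n\in\ZZ$. For any quasimorphism $\psi$ the limit $\lim_n\psi(g^n)/n$ exists and defines a homogeneous one. Homogeneous quasimorphisms are invariant under conjugation \cite[Section~2.2]{ca}.

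\subsection{A cochain on the tree}

Let $M$ be the free abelian group on the symbols $\langle a,a'\rangle$, where $0<a<a'$ are integers. Let $|\cdot|_1$ be the $\ell^1$-norm for this basis. We put $\langle a',a\rangle=-\langle a,a'\rangle$ and $\langle a,a\rangle=0$. If $\sigma(x,y)=(a_1,\dots,a_r)$, define
\[
\Phi(x,y)=\sum_{i=1}^{r-1}\langle a_i,a_{i+1}\rangle\in M .
\]
Then $\Phi$ is invariant under $GL_2(B)$ and $\Phi(y,x)=-\Phi(x,y)$.

\begin{lem}\label{defect}
For all $x,x',x''\in\T$,
\[
|\Phi(x,x')+\Phi(x',x'')+\Phi(x'',x)|_1\le6 .
\]
\end{lem}

\begin{proof}
Let $y$ be the median. The sequence $\sigma(x,x')$ consists of $\sigma(x,y)$, then at most one further term, then $\sigma(y,x')$. Hence
\[
|\Phi(x,x')-\Phi(x,y)-\Phi(y,x')|_1\le2 .
\]
The same holds for the other two sides. On adding, the six terms involving $y$ cancel.
\end{proof}

For $g\in G$ put $\varphi(g)=\Phi(o,go)$. By Lemmas \ref{defect} and \ref{one},
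\begin{equation}\label{qm}
|\varphi(gh)-\varphi(g)-\varphi(h)|_1\le6,\qquad
\varphi(g^{-1})=-\varphi(g),\qquad
\varphi(U(b))=\varphi(L(b))=0 .
\end{equation}
Let $\chi:M\to\R$ be a homomorphism which is bounded on the basis. Then
\begin{equation}\label{psi}
\psi_\chi(g)=\lim_{n\to\infty}\frac1n\,\chi\big(\Phi(x,g^nx)\big)
\end{equation}
is a homogeneous quasimorphism on $G$, and it depends linearly on $\chi$. It does not depend on the point $x$, because $|\Phi(x,hx)-\Phi(o,ho)|_1\le12$ for all $h\in G$ by Lemma~\ref{defect}.

\subsection{Solvable subgroups}

\begin{lem}\label{eigen}
If $g\in G$ fixes a point of $\T$ or has an eigenvector in $F^2$, then $\psi_\chi(g)=0$. In particular, $\psi_\chi$ vanishes on unipotent elements.
\end{lem}

\begin{proof}
In the first case, take for $x$ in \eqref{psi} a fixed point. In the second case $g$ is conjugate in $G$ to an upper triangular matrix. Diagonal matrices preserve $\A$, so $\varphi$ vanishes on them. By \eqref{qm}, $|\varphi|_1\le6$ on the group of upper triangular matrices. Hence $\psi_\chi$ vanishes on this group.
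\end{proof}

\begin{lem}\label{solvable}
Let $S\subset G$ be virtually solvable. There is an element $s\in S$ such that, for every $\chi$, the condition $\psi_\chi(s)=0$ implies that $\psi_\chi$ vanishes on $S$.
\end{lem}

\begin{proof}
By homogeneity we may replace $S$ by a subgroup of finite index. By the Lie-Kolchin theorem we may then assume that $S$ fixes a line over the algebraic closure of $F$. If $S$ contains a unipotent element $u\ne1$, this line is the kernel of $u-1$. It is therefore defined over $F$, and all $\psi_\chi$ vanish on $S$ by Lemma~\ref{eigen}. Otherwise $S$ is abelian, since its commutators are unipotent.

Let $S$ be abelian. If each of its elements fixes a point of $\T$, we use Lemma~\ref{eigen} again. If not, by (T3) the group $S$ acts on an axis by translations, through a non-zero homomorphism $\tau:S\to\R$. Taking $x$ on the axis in \eqref{psi}, we see that $\psi_\chi(g)$ depends only on $\tau(g)$, and that it is zero if the axis has no corners. If the axis has a corner, the orbit of this corner meets each segment of the axis in a finite set. Then $\tau(S)$ is not dense in $\R$, so it is cyclic. Any $s$ such that $\tau(s)$ is a generator has the required property.
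\end{proof}

\section{The final result}

It remains to map $R$ to a Tate algebra in such a way that Proposition~\ref{word} applies to elements of $I$.

\begin{lem}\label{disc}
Let $R$ and $I$ be as in Theorem~\ref{main}. There are a field $K$ as in section~2, a ring homomorphism $\rho:R\to B$ and elements $b_1,b_2,\ldots\in I$ such that
\[
\|\rho(b_i)\|>1\ \text{ for all } i,\qquad 0<\wdeg\rho(b_1)<\wdeg\rho(b_2)<\cdots .
\]
\end{lem}

\begin{proof}
We first choose a subfield $k$ of the fraction field of $R$ and an element $\varpi\in k\cap R$.
\begin{itemize}
\item[{-}] If $R$ is finitely generated over $\ZZ$ and has characteristic $0$, let $k=\Q$ and $\varpi=2$.
\item[{-}] If $R$ is finitely generated over an algebraic extension $k_0$ of $\F_p$, let $\varpi\in R$ be transcendental over $k_0$ and let $k=k_0(\varpi)$.
\item[{-}] If $R$ is finitely generated over any other field, let $k$ be that field. Take $\varpi=2$ in characteristic $0$, and $\varpi\in k$ transcendental over $\F_p$ in characteristic $p$.
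\end{itemize}
In each case the ring $R'=kR$ is a finitely generated $k$-algebra. By the hypotheses on $R$, there is an element $f\in R$ which is transcendental over $k$. Extend the $\varpi$-adic absolute value of $\Q$, or of $\F_p(\varpi)$, to $k$. Let $K$ be the completion of an algebraic closure of $k$ for a further extension. Then $0<|\varpi|<1$.

Fix $0\ne b\in I$. The ring $R'[b^{-1}]$ is flat over $k[f]$, so $R'[b^{-1}]\otimes_kK$ is flat over $K[f]$. Hence $f$ is non-constant on each irreducible component of its spectrum. Inside one component choose a smooth connected affine curve $C$ on which $f$ is non-constant. The set $f(C(K))$ has finite complement in $K$. So there are $P\in C(K)$ and $j\ge1$ with $f(P)=\varpi^{-j}$.

By the implicit function theorem, the Taylor series at $P$ of a regular function on $C$ has positive radius of convergence. After rescaling the local parameter $z$, the series of finitely many generators of $K[C]$ belong to $B$. This gives an injection $K[C]\to B$. Let $\rho$ be the composite $R\to K[C]\to B$, and put $h=\varpi^jf-1\in R$. Then
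\[
\rho(b)\ne0,\qquad \|\rho(f)\|\ge|f(P)|>1,\qquad \wdeg\rho(h)>0,
\]
the last because $\rho(h)$ is non-zero and vanishes at $z=0$. Choose integers $0\le m_1\le m_2\le\cdots$ so large that the elements $b_i=bh^if^{m_i}$ satisfy $\|\rho(b_i)\|>1$. Their Weierstrass degrees are positive and strictly increasing, since $\wdeg$ is additive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\rho$ and $b_i$ as in Lemma~\ref{disc} and put $d_i=\wdeg\rho(b_i)$. We also write $\rho$ for the induced homomorphism $SL_2(R)\to G$.

(a) The map $\rho$ preserves elementary matrices. Apply Proposition~\ref{word} to the image of the product with $n$ factors
\begin{equation}\label{gamma}
\gamma_n=U(b_1)L(b_2)U(b_3)\cdots .
\end{equation}

(b) For $j\ge0$ let
\[
g_j=U(b_{4j+1})L(b_{4j+2})U(b_{4j+3})L(b_{4j+4})\in E_2(I).
\]
Let $\chi_j:M\to\ZZ$ be the coefficient of $\langle d_{4j+1},d_{4j+2}\rangle$, and put $\psi_j=\psi_{\chi_j}\circ\rho$. By Proposition~\ref{word}, $\sigma(o,\rho(g_i)^no)$ consists of $n$ copies of $(d_{4i+1},\dots,d_{4i+4})$. The $d_i$ are distinct, so
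\begin{equation}\label{dual}
\psi_j(g_j)=1,\qquad \psi_j(g_i)=0\quad\text{for } i\ne j .
\end{equation}
By Lemma~\ref{eigen}, the $\psi_j$ vanish on unipotent elements. If a linear combination of them is a homomorphism on $\Gamma$, it therefore vanishes on $E_2(I)$. By \eqref{dual}, all its coefficients are zero.

(c) Suppose that $\Gamma=S_1\cdots S_r$ with $S_i$ virtually solvable. By Lemma~\ref{solvable}, applied to $\rho(S_i)$, vanishing on $S_i$ is at most one linear condition on a combination of the $\psi_j$. So some non-trivial combination $\psi$ of $\psi_0,\dots,\psi_r$ vanishes on every $S_i$. Then $\psi$ is bounded on $\Gamma$. Being homogeneous, it is zero, which contradicts \eqref{dual}.
\end{proof}

\subsection{Application to Laurent polynomials}

The ring $k[t,t^{-1}]$ is Euclidean for every field $k$, so its group $SL_2$ is generated by elementary matrices.

\begin{cor}
The group $SL_2(k[t,t^{-1}])$ is boundedly generated by elementary matrices if and only if $k$ is algebraic over a finite field.
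\end{cor}

\begin{proof}
If $k$ is algebraic over a finite field, each matrix lies in some $SL_2(\F_q[t,t^{-1}])$, and it is a product of five elementary matrices by Queen's theorem \cite{qu}. Otherwise Theorem~\ref{main}(a) applies.
\end{proof}

Here is an explicit example, valid for every field $k$ of characteristic $0$. Give $k$ a $2$-adic absolute value and send $t$ to the unit $(1+2z)/4$ of $B$. The polynomial $b=4t^2-t$ goes to $z(1+2z)/2$, which has norm greater than $1$ and Weierstrass degree $1$. By Proposition~\ref{word}, the matrix $(U(b)L(b))^m$ needs more than $m$ elementary factors over $k[t,t^{-1}]$.

\subsection{Application to verbal width}

Let $w\neq1$ be an element of a free group. If its exponent sums have greatest common divisor $1$, then every element of every group is a value of $w$. For the remaining words we reduce $\varphi$ modulo a prime, following an idea of \cite{rh} and \cite{bbf}.

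\begin{cor}
Let $k$ be a field which is not algebraic over a finite field, and let $R$ be a finitely generated $k$-domain of positive dimension. Let $w\ne1$ be a word whose exponent sums are all divisible by a prime $l$. Then the values of $w$ generate $E_2(R)$, but not boundedly.
\end{cor}

\begin{proof}
Let $V$ be the normal subgroup of $E_2(R)$ generated by the values of $w$. Since $k$ is infinite, $SL_2(k)$ satisfies no non-trivial law, in particular not $w^2=1$. So $V\cap SL_2(k)$ is a non-central normal subgroup of $SL_2(k)$, and $SL_2(k)\subset V$. For $c\in k^*$ with $c^2\ne1$, the commutator of $\operatorname{diag}(c,c^{-1})$ and $U(b)$ is $U((c^2-1)b)$. Hence $V$ contains all $U(b)$, and likewise all $L(b)$.

Let $e$ be the length of $w$. Suppose that the element $\gamma_n$ of \eqref{gamma} is a product of $N$ values of $w^{\pm1}$. By \eqref{qm}, $\varphi(\rho(\gamma_n))$ differs from an element of $lM$ by an element of norm at most $6Ne$. On the other hand, Proposition~\ref{word} gives
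\[
\varphi(\rho(\gamma_n))=\sum_{i=1}^{n-1}\langle d_i,d_{i+1}\rangle ,
\]
which has $n-1$ coefficients equal to $1$. Therefore $N\ge(n-1)/(6e)$.
\end{proof}

\subsection{Application to analytic functions}

Ivarsson and Kutzschebauch \cite{ik} proved that a holomorphic map from an open Riemann surface to $SL_2(\C)$ is a product of four holomorphic elementary matrices. No bound of this kind holds over a non-archimedean field.

\begin{cor}
Let $c\in K$ with $|c|>1$, and let $m\ge1$. The polynomial matrix $(U(cz)L(cz))^m$ is not a product of $m$ or fewer elementary matrices whose entries are entire functions over $K$, or even analytic functions on the closed unit disc.
\end{cor}

\begin{proof}
One has $\|cz\|>1$ and $\wdeg(cz)=1$. Apply Proposition~\ref{word} with $n=2m$.
\end{proof}

\end{document}
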